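\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\ev}{\mathcal{E}}

\title{A Short Proof of the Sharp Threshold for the\\
Distributed Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an instance of the \emph{Lov\'asz Local Lemma (LLL)} in which every bad
event has probability at most $p$ and shares variables with at most $d$ others.
Brandt, Maus and Uitto [PODC'19] proved that if $p2^d<1$ and no variable affects
more than three events, then a deterministic, sequential and local process finds
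an assignment that avoids all bad events. Brandt, Grunau and Rozho\v{n}
[PODC'20] removed the bound of three. Both proofs rest on a convexity theorem,
obtained in the first paper from a Hessian computation and in the second from
locally supporting hyperplanes.

We give an elementary proof of about one page, valid for any number of events
per variable. We decide between two sets of values at a time, and a single
greedy pass over a complete bipartite graph tells us which set to keep. The
analysis uses only the law of total probability and the inequality
$\prod(1+z_i)\ge 1+\sum z_i$ for numbers $z_i\ge-1$ of equal sign.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma~\cite{EL75} guarantees that a family of bad events can
be avoided simultaneously if each of them is unlikely and depends on few of the
others. With $p$ bounding the probabilities and $d$ the number of dependencies,
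the \emph{criterion} $ep(d+1)<1$ suffices. Since hypothesis and conclusion can
both be checked locally, it is natural to ask whether a good outcome can also be
found locally.

\paragraph{Distributed LLL.}
An instance consists of finitely many independent random variables with finite
ranges, and of bad events $\ev_v$, $v\in V$, with $|V|=n$ and
$\Pr[\ev_v]\le p$. We discard values of probability zero. Each event is
determined by a given set of variables, which are said to \emph{affect} it. The
\emph{dependency graph} $G$ on $V$ joins two nodes if some variable affects both
of their events. We write $d$ for its maximum degree and $N(v)$ for the set of
neighbors of $v$. For a variable $X$, let $K(X)$ be the set of nodes whose
events it affects. This set is a clique of $G$, and its size is the \emph{rank}
of $X$.

In the \LOCAL{} model, the nodes of $G$ have unique $O(\log n)$-bit identifiers
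and exchange messages of unlimited size with their neighbors in synchronous
rounds. Node $v$ knows $n$, $d$, its event and the distributions of its
variables. It must output values for these variables that avoid $\ev_v$ and
agree with the outputs of its neighbors.

\paragraph{Criteria vs.\ Time.}
Under the criterion $p2^d\le1$, the problem requires $\Omega(\log\log n)$
randomized rounds~\cite{BFH16} and $\Omega(\log n)$ deterministic
rounds~\cite{CKP16}, even for constant $d$. Brandt, Maus and Uitto~\cite{BMU19}
discovered that making the inequality strict lowers the deterministic complexity
to $O(d^2+\log^*n)$, provided that all ranks are at most $3$. They conjectured
the same for all ranks, which Brandt, Grunau and Rozho\v{n}~\cite{BGR20}
confirmed.

\paragraph{Our Contributions.}
We give a short, self-contained proof of the following theorem. Its rank-$3$
case is the main theorem of~\cite[Theorem~1.3]{BMU19}, and the general case is
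due to~\cite{BGR20}. Our contribution is the proof.

\begin{theorem}\label{thm:main}
For every LLL instance with $p2^d<1$, whatever the ranks of its variables, a
sequential and local deterministic process finds an assignment under which no
bad event occurs.
\end{theorem}

\emph{Sequential} means that the variables receive their final values one at a
time. The order is arbitrary and may be chosen by an adaptive adversary.
\emph{Local} means that, to fix $X$, the process inspects only the events in
$K(X)$, the distributions and already fixed values of their variables, and
numbers that it stores on the edges inside $K(X)$. Apart from fixing $X$, it
changes only these numbers. Scheduling the process with a coloring gives the
distributed bounds of~\cite{BMU19,BGR20}.

\begin{corollary}\label{cor:main}
LLL instances with $p2^d<1$ can be solved deterministically in
$O(d^2+\log^*n)$ rounds of the \LOCAL{} model, and in $O(d+\log^*n)$ rounds if
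all ranks are at most $2$.
\end{corollary}

\paragraph{Techniques.}
We keep the invariant of~\cite{BMU19}. Every edge divides two units of weight
between its endpoints, and the conditional probability of $\ev_v$ must stay at
most $p$ times the product of the weights held by $v$. The whole difficulty is
to show that a variable can be fixed without losing this invariant.

Both earlier proofs do so by studying the set of all \emph{representable}
tuples, that is, the tuples of products that weights on a clique can realize,
and showing that its complement is convex. For rank $3$, Brandt, Maus and Uitto
derive a closed formula for the boundary of this set and verify that its Hessian
is positive definite. For general rank, Brandt, Grunau and Rozho\v{n} identify
the boundary in terms of maximal tuples and construct a locally supporting
hyperplane at each maximal tuple. They then apply a local-to-global convexity
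theorem to the interior of the complement, and finish by induction on the
dimension.

We work only with the weights at hand. Split the possible values of a variable
into two sets. The affected events fall into two sides, according to which set
makes them more likely. What a node needs under one choice is proportional to
what it can spare under the other. We match the two sides greedily. As with a
maximal matching in a complete bipartite graph, one side ends up saturated, and
we make the choice under which that side is the one in need.

\paragraph{Related Work.}
The closest works are~\cite{BMU19} and~\cite{BGR20}, and we borrow ideas from
both. The invariant, the deduction of the theorem from it, and the scheduling by
colors come from~\cite{BMU19}, where the rank-$2$ solution is attributed to
Ghaffari. The observation that two outcomes suffice is implicit
in~\cite[Lemma~3.9]{BMU19}. Moving weight across individual edges is the basic
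operation of~\cite{BGR20}. As we recall their argument, it also pairs
coordinates of opposite sign so that all moves at a node go in the same
direction, which makes the nonlinear terms harmless. There, the moves serve to
reach points of a hyperplane close to a maximal tuple. What is new here, to our
knowledge, is to run the pairing from arbitrary weights and to let the side that
gets saturated select the outcome. This makes the boundary, the hyperplanes and
all topological arguments unnecessary.

For weaker criteria, Moser and Tardos~\cite{MT10} and Chung, Pettie and
Su~\cite{CPS17} gave randomized algorithms that take polylogarithmic time.
Fischer and Ghaffari~\cite{FG17} used conditional probabilities to obtain
deterministic ones. Recently, Flin, Ghaffari, Halld\'orsson, Maus and
Nolin~\cite{FGHMN26} reached $\operatorname{poly}(\log\log n)$ randomized rounds
under a polynomial criterion. Bernshteyn~\cite{Ber21} discusses the threshold
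$p2^d<1$ in the setting of continuous combinatorics.

\section{Warm-up: One Coin and Two Events}

This section is only an illustration and is not used later. Let a fair coin
affect two events $\ev_u$ and $\ev_w$, and suppose that $u$ holds weight $x$ and
$w$ holds weight $y$ on their common edge. If some outcome makes neither event
more likely, we take it. Otherwise, say heads multiplies the two probabilities
by $1+a$ and $1-b$, where $a,b>0$. Then tails multiplies them by $1-a$ and
$1+b$.

Under heads, $u$ needs $ax$ additional weight and $w$ can spare $by$. Under
tails, $w$ needs $by$ and $u$ can spare $ax$. So we choose heads if $ax\le by$
and tails otherwise, and we move $\min\{ax,by\}$ across the edge. The general
proof takes such a minimum once for every pair of events with opposite
interests.

\section{An Algorithm for Arbitrary Rank}

\subsection{Proof Outline}

We shrink the ranges of the variables step by step. A \emph{restriction}
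$\theta$ specifies a nonempty set of \emph{remaining values} for each variable.
We also write $\theta$ for the event that all variables take remaining values.
This event has positive probability, and the variables stay independent when we
condition on it. A variable is \emph{fixed} if only one of its values remains.

A \emph{weighting} $\varphi$ assigns a number $\varphi_{vu}\ge0$ to each ordered
pair of adjacent nodes. We think of $\varphi_{vu}$ as the weight that $v$ holds
on the edge $\{v,u\}$.

\begin{definition}[Property $P^*$, after \cite{BMU19}]
A pair $(\theta,\varphi)$ has \emph{property $P^*$} if
\begin{enumerate}
\item $\varphi_{vu}+\varphi_{uv}\le2$ for every edge $\{v,u\}$, and
\item $\Pr[\ev_v\mid\theta]\le p\prod_{u\in N(v)}\varphi_{vu}$ for every node
$v$.
\end{enumerate}
\end{definition}

\begin{lemma}[Two-Choice Lemma]\label{lem:choice}
Let $(\theta,\varphi)$ have property $P^*$. Partition the remaining values of a
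variable $X$ into nonempty sets $A$ and $B$, and let $\theta_A$ and $\theta_B$
arise from $\theta$ by restricting $X$ to $A$ and to $B$. Then there is a
weighting $\psi$ such that $(\theta_A,\psi)$ or $(\theta_B,\psi)$ has property
$P^*$.

Moreover, $\psi$ differs from $\varphi$ only on edges inside $K(X)$. The choice
and the new weights can be computed from the old weights on these edges,
$\Pr[X\in A\mid\theta]$, and the probabilities of the events in $K(X)$ given
$\theta_A$ and given $\theta_B$.
\end{lemma}

We prove the lemma in Section~\ref{sec:choice}. The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with all values remaining and all weights equal to $1$, so that $P^*$
holds. When a variable $X$ is to be fixed, apply Lemma~\ref{lem:choice} to it
repeatedly until a single value remains. This preserves $P^*$, and it is local
by the second part of the lemma. Once all variables are fixed,
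$\Pr[\ev_v\mid\theta]$ is $0$ or $1$ for every $v$. As no weight exceeds $2$,
this probability is at most $p2^d<1$. Hence it is $0$.
\end{proof}

\subsection{A Product Inequality}

Our only tool is the classical Weierstrass product inequality.

\begin{lemma}\label{lem:product}
If $z_1,\dots,z_k\ge-1$ are all nonnegative or all nonpositive, then
$\prod_i(1+z_i)\ge1+\sum_i z_i$.
\end{lemma}

\begin{proof}
The case $k\le1$ is trivial. Let $s=z_1+\dots+z_{k-1}$. By induction and since
$1+z_k\ge0$, the product is at least $(1+s)(1+z_k)=1+s+z_k+sz_k$, and
$sz_k\ge0$.
\end{proof}

\subsection{Proof of the Two-Choice Lemma (Lemma~\ref{lem:choice})}
\label{sec:choice}

\begin{proof}
\textbf{The two sides.}
Let $\alpha=\Pr[X\in A\mid\theta]$ and $\beta=1-\alpha$; both are positive. Let
$q_v$, $q_v^A$ and $q_v^B$ be the probabilities of $\ev_v$ given $\theta$,
$\theta_A$ and $\theta_B$, so that $q_v=\alpha q_v^A+\beta q_v^B$. Put
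$\delta_v=(q_v^A-q_v^B)/q_v$ if $q_v>0$. If $q_v=0$, then all three
probabilities vanish and we put $\delta_v=0$. In either case,
\begin{equation}\label{eq:delta}
q_v^A=(1+\beta\delta_v)\,q_v
\qquad\text{and}\qquad
q_v^B=(1-\alpha\delta_v)\,q_v .
\end{equation}
Define
\[
U=\{v:\delta_v>0\}\qquad\text{and}\qquad W=\{v:\delta_v<0\}.
\]
By independence, $\delta_v=0$ for $v\notin K(X)$. Thus $U$ and $W$ lie in the
clique $K(X)$, and every node of $U$ is adjacent to every node of $W$. A node
$v\in U\cup W$ has $q_v>0$, so by $P^*$ all weights that it holds are positive.

\medskip\noindent\textbf{The greedy pass.}
Give every edge $\{v,v'\}$ an amount $t_{vv'}=t_{v'v}$, initially $0$. The
\emph{load} of a node $v\in U\cup W$ is
\[
L_v=\sum_{v'\in N(v)}\frac{t_{vv'}}{\varphi_{vv'}},
\]
and $v$ is \emph{saturated} if $L_v=|\delta_v|$. Go once through the pairs
$(u,w)\in U\times W$, in any fixed order, and raise $t_{uw}$ until $u$ or $w$ is
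saturated. That is, using the current loads, set
\[
t_{uw}=\min\bigl\{\varphi_{uw}(|\delta_u|-L_u),\
                  \varphi_{wu}(|\delta_w|-L_w)\bigr\}.
\]
Loads never decrease, and $L_v\le|\delta_v|$ holds throughout. At the end, every
pair in $U\times W$ contains a saturated node. Therefore \emph{all of $U$ is
saturated or all of $W$ is saturated}, where an empty side counts as saturated.

Exchanging the names of $A$ and $B$ negates every $\delta_v$ and so exchanges
$U$ and $W$. We may thus assume that all of $U$ is saturated, and we choose
$\theta_A$.

\medskip\noindent\textbf{The new weights.}
For each $(u,w)\in U\times W$, move weight $\beta t_{uw}$ from $w$ to $u$:
\[
\psi_{uw}=\varphi_{uw}+\beta t_{uw},\qquad
\psi_{wu}=\varphi_{wu}-\beta t_{uw}.
\]
Let $\psi=\varphi$ elsewhere. The total weight on each edge is unchanged. A node
$v\notin U\cup W$ keeps its weights and has $q_v^A=q_v$, so it still satisfies
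the second condition of $P^*$.

Now let $v\in U\cup W$, and write $\psi_{vv'}=(1+z_{v'})\varphi_{vv'}$ for
$v'\in N(v)$. If $v\in U$, then the $z_{v'}$ are nonnegative with sum
$\beta L_v=\beta\delta_v$. If $v\in W$, then they are nonpositive with sum
$-\beta L_v\ge\beta\delta_v$. In both cases, \eqref{eq:delta} gives
\[
1+\sum_{v'\in N(v)}z_{v'}\ \ge\ 1+\beta\delta_v\ =\ \frac{q_v^A}{q_v}\ \ge\ 0 .
\]
Since the $z_{v'}$ have equal signs, each of them is at least $-1$. Hence the
new weights are nonnegative, and Lemma~\ref{lem:product} yields
\[
p\prod_{v'\in N(v)}\psi_{vv'}
\ =\ \Bigl(p\prod_{v'\in N(v)}\varphi_{vv'}\Bigr)\prod_{v'\in N(v)}(1+z_{v'})
\ \ge\ q_v\cdot\frac{q_v^A}{q_v}\ =\ q_v^A .
\]
So $(\theta_A,\psi)$ has property $P^*$. We changed weights only between $U$ and
$W$, and we used only the data listed in the lemma.
\end{proof}

\begin{remark}
The convexity theorems of the earlier papers follow from the same argument. On a
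clique, it applies to any nonnegative vectors with $q=\alpha q^A+\beta q^B$.
Taking $p=1$, it shows that if $q$ is dominated by the tuple of products of some
weighting with edge totals at most $2$, then so is $q^A$ or $q^B$. Lowering one
weight per node turns domination into equality. Hence the nonnegative tuples
that are not representable form a convex set. This is~\cite[Lemma~3.7]{BMU19}
for triples and, after scaling, the main technical theorem of~\cite{BGR20}.
\end{remark}

\subsection{Proof of the Main Corollary}

We use two standard deterministic \LOCAL{} algorithms. On $n$-node graphs of
maximum degree at most $\Delta$, a proper vertex coloring with $\Delta+1$
colors~\cite{BEK14} and a proper edge coloring with $2\Delta-1$
colors~\cite{PR01} can each be computed in $O(\Delta+\log^*n)$ rounds.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The graph $G^2$, which joins nodes at distance at most $2$, has maximum degree
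at most $d^2$, and one round on it takes two rounds on $G$. Color it with
$d^2+1$ colors in $O(d^2+\log^*n)$ rounds. Each node stores its event, the state
of its variables, and the weights on its incident edges.

Process the colors one after another. A node $v$ of the current color collects
the data stored in $N(v)\cup\{v\}$, fixes its unfixed variables by the process
of Theorem~\ref{thm:main}, and sends the updates back. This takes $O(1)$ rounds.
Each such variable $X$ has $K(X)\subseteq N(v)\cup\{v\}$, so $v$ has all the
data it needs, and everything it changes is stored only within
$N(v)\cup\{v\}$. These sets are disjoint for distinct nodes of one color. The
result therefore equals that of a sequential run, which avoids all bad events.

If all ranks are at most $2$, each node first fixes its variables of rank $1$.
We then process the classes of a $(2d-1)$-edge-coloring of $G$, and the
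endpoints of an edge $e$ of the current color fix all variables $X$ with
$K(X)=e$. Edges of one color are disjoint, so this is again a sequential run. It
takes $O(d+\log^*n)$ rounds in total.
\end{proof}

% Used only for the label width of the bibliography.
\end{document}
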